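# The Ghost Algebra of the Double Burnside Algebra via Subgroups of Triple Products

Claude

*Autonomous unpublished manuscript*

**MR Subject Classification:** 19A22, 20C20. **Keywords:** double Burnside ring, mark homomorphism, ghost algebra, biset, fibre product.

**Abstract.** We give a short proof of the theorem of Boltje and Danz that provides the double Burnside algebra with a ghost algebra and determines its structure constants. The constants are defined as sums of integer weights attached to the subgroups of a product of three groups. Their vanishing conditions then hold by definition, and multiplicativity reduces to one instance of the recursion defining the weights. The same recursion yields the matrix decomposition of the double Burnside algebra of a cyclic group, without reduction to $p$-groups and without the theory of inverse categories. Both theorems are proved over the same coefficient rings as in the original.

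## 1 Introduction

The purpose of this note is to simplify the construction, due to Boltje and Danz [BD2], of a ghost algebra for the double Burnside ring $B(G,G)$ of a finite group $G$.

A finite $G$-set $X$ is determined by its *marks* $|X^U|$, $U\le G$, and marks turn the multiplication of the Burnside ring into pointwise multiplication. A $(G,G)$-biset has marks indexed by the set $\mathscr S_{G\times G}$ of subgroups of $G\times G$, but the marks of a tensor product are harder to describe. The left-free case was treated in [BD1] and the general case in [BD2]. There the mark homomorphism $\rho$ is factored into multiplicative maps
$$\mathbb QB(G,G)\xrightarrow{\ \alpha\ }A\xrightarrow{\ \zeta\ }\tilde A .$$
Both $A$ and $\tilde A$ have basis $\mathscr S_{G\times G}$. The algebra $A$ is a twisted monoid algebra, $\alpha$ is an isomorphism onto a corner $eAe$, and $\zeta$ is an isomorphism. The structure constant $a^{L,M}_N$ of the *ghost algebra* $\tilde A$ vanishes unless the projections of $L$, $M$ and $N$ match, and is otherwise a Möbius sum over matching pairs. These results, [BD2, 3.5–3.7, 3.9, 4.2], are collected in Theorem 3.4 below.

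In [BD2] the product of $\tilde A$ is transported from $A$. So $a^{L,M}_N$ first appears as a Möbius sum over all pairs of subgroups, and one has to show that most of this sum cancels. This is done by constructing a retraction of posets that preserves the twisting cocycle, and then cancelling chains with a sign-reversing involution. The later account by Barker and Öğüt [BÖ, Theorem 5.2] also uses a poset retraction.

We start from the other end. A subgroup $T\le G\times H\times K$ has three images $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$, and their projections match automatically. We give $T$ a weight by a one-line recursion, and define $a^{L,M}_N$ as the normalized total weight of all $T$ with these images. A single identity, Lemma 3.3, then gives both the multiplicativity of $\zeta$ and the formula of Boltje and Danz. There is nothing to cancel, so the retraction and the chain argument disappear.

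The weights and the sum over $T$ are not new. Up to the factor $1/|H|$, our definition is the case of finite groups of Knop's composition formula in the tensor envelope of a regular category, cf. [K, Sections 4 and 5]. The weights are also rescaled versions of Bouc's deflation numbers, cf. Remark 3.6. Knop derives his formula from the orthogonal idempotents of Möbius algebras and a series of rules for moving them past morphisms. Our observation is that, once the formula is taken as the definition, the theorem of Boltje and Danz follows by a direct check that needs none of this calculus. The short arguments concerning $\alpha$ are essentially those of [BD2], and our proof of the cocycle identity counts the elements of a group used for the same purpose in [BÖ, Section 2]. No result of these papers is assumed.

Section 2 fixes notation, and Section 3 proves the main theorem. In Section 4 we use the weights to reprove the decomposition theorem for cyclic groups, [BD2, Theorem 8.11]. Its original proof goes through a case analysis for $p$-groups, a tensor factorization over the primes, a coboundary computation in four cases, and Linckelmann's structure theorem for inverse category algebras. Here it takes one inclusion–exclusion and a triangular change of basis. We do not revisit the applications to simple modules in [BD2, Sections 6 and 7].

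All groups and bisets below are finite, and $R$ is a commutative ring with identity.

## 2 Preliminaries

In this section and the next, $G$, $H$ and $K$ are arbitrary finite groups. For background on bisets see [Bc].

**2.1 Subgroups of direct products.** (a) We write $\mathscr S_G$ for the set of subgroups of $G$, and $R\mathscr S_G$ for the free $R$-module on this set, with $G$ acting by conjugation. For a subgroup $T$ of a direct product, $p_i(T)$ is its image in the $i$-th factor, $p_{ij}(T)$ its image in the product of the $i$-th and $j$-th factors, and $k_i(T)$ its intersection with the $i$-th factor. For $g\in G$ we put $\Delta_g(G):=\{(gxg^{-1},x)\mid x\in G\}$, and $\Delta(G):=\Delta_1(G)$.

(b) The *fibre product* of $L\le G\times H$ and $M\le H\times K$ is
$$F(L,M):=\{(g,h,k)\mid (g,h)\in L,\ (h,k)\in M\}\le G\times H\times K .$$
Its image $L*M:=p_{13}(F(L,M))$ is the composite of the relations $L$ and $M$, so $*$ is associative. For $T\le G\times H\times K$ one has
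$$T\le F(L,M)\iff p_{12}(T)\le L\ \text{ and }\ p_{23}(T)\le M. \tag{1}$$
Moreover, $k_2(F(L,M))=k_2(L)\cap k_1(M)$. Hence every element of $L*M$ has exactly
$$d(L,M):=|k_2(L)\cap k_1(M)|$$
preimages in $F(L,M)$.

**2.2 Bisets.** A $(G,H)$-biset $X$ is regarded as a $G\times H$-set via $(g,h)x=gxh^{-1}$. The Grothendieck group $B(G,H)$ of such bisets is free on the elements $[(G\times H)/L]$, with $L$ taken up to conjugacy. We put $RB(G,H):=R\otimes_{\mathbb Z}B(G,H)$.

If $Y$ is an $(H,K)$-biset, then $G\times H\times K$ acts on $X\times Y$ by
$$(g,h,k)(x,y)=(gxh^{-1},hyk^{-1}).$$
The tensor product $X\times_HY$ is the $G\times K$-set of $H$-orbits. It induces a bilinear map $\cdot_H\colon RB(G,H)\times RB(H,K)\to RB(G,K)$, which makes $RB(G,G)$ an algebra with identity $[G]$.

**2.3 Möbius inversion.** Let $\mathscr Y$ be a finite poset with Möbius function $\mu^{\mathscr Y}$. If two functions $a,b\colon\mathscr Y\to R$ satisfy $b(y)=\sum_{x\le y}a(x)$ for all $y$, then $a(y)=\sum_{x\le y}\mu^{\mathscr Y}_{x,y}\,b(x)$ for all $y$.

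## 3 The mark homomorphism and the coefficients $a^{L,M}_N$

Whenever one of the products $*^\kappa_H$, $\star_H$ defined below is used, or its coefficients, we assume that $|H|$ is a unit in $R$. Nothing is assumed about the two outer groups unless stated. We begin with the objects of [BD2] that appear in the theorem.

**3.1 Definition** (a) Linear maps $\alpha,\rho\colon RB(G,H)\to R\mathscr S_{G\times H}$ and $\zeta\colon R\mathscr S_{G\times H}\to R\mathscr S_{G\times H}$ are given by
$$\alpha([X]):=\sum_{x\in X}\operatorname{stab}_{G\times H}(x),\qquad \rho([X]):=\sum_{L\le G\times H}|X^L|\cdot L,\qquad \zeta(L):=\sum_{L'\le L}L' .$$
The map $\zeta$ is unitriangular, hence bijective, and it commutes with conjugation.

(b) For $L\le G\times H$ and $M\le H\times K$ put
$$\kappa(L,M):=\frac{d(L,M)}{|H|},\qquad L*^\kappa_HM:=\kappa(L,M)\cdot(L*M),$$
and extend $*^\kappa_H$ bilinearly. Put $e_G:=\sum_{g\in G}\Delta_g(G)$ and $\tilde e_G:=\zeta(e_G)$.

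(c) For $N\le G\times K$, let $\mathscr Y_N$ be the set of pairs $(L,M)\in\mathscr S_{G\times H}\times\mathscr S_{H\times K}$ with
$$N\le L*M,\qquad p_1(L)=p_1(N),\qquad p_2(L)=p_1(M),\qquad p_2(M)=p_2(N),$$
ordered by componentwise inclusion. (The condition $p_2(L)=p_1(M)$ is misprinted in the arXiv version of [BD2].)

Next comes the ghost product.

**3.2 Definition** For $T\le G\times H\times K$, define the *weight* $\omega(T)\in\mathbb Z$ by induction on $|T|$ through
$$\sum_{\substack{T'\le T\\ p_{13}(T')=p_{13}(T)}}\omega(T')=|k_2(T)| . \tag{2}$$
For $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$ put
$$a^{L,M}_N:=\frac1{|H|}\sum_{\substack{T\le G\times H\times K\\ p_{12}(T)=L,\ p_{23}(T)=M,\ p_{13}(T)=N}}\omega(T),\qquad\quad L\star_HM:=\sum_{N\le G\times K}a^{L,M}_N\cdot N, \tag{3}$$
and extend $\star_H$ bilinearly.

**3.3 Lemma** *For $L\le G\times H$, $M\le H\times K$ and $N\le G\times K$ one has*
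$$\sum_{L'\le L,\ M'\le M}a^{L',M'}_N=\begin{cases}\kappa(L,M)&\text{if }N\le L*M,\\ 0&\text{otherwise.}\end{cases}$$

**Proof** Let $T_0:=F(L,M)\cap p_{13}^{-1}(N)$, so that $p_{13}(T_0)=(L*M)\cap N$ and $|k_2(T_0)|=d(L,M)$. By (1) and (3), the left-hand side is $|H|^{-1}\sum\omega(T)$, summed over all $T\le T_0$ with $p_{13}(T)=N$. If $N\not\le L*M$, there is no such $T$. Otherwise $p_{13}(T_0)=N$, and $\sum\omega(T)=d(L,M)$ by (2). ∎

Möbius inversion of this identity over all pairs $(L,M)$ gives the formula that defines $a^{L,M}_N$ in [BD2, Definition 3.8]. Thus $\star_H$ is exactly the product written $\tilde *^\kappa_H$ there.

**3.4 Theorem** (Boltje–Danz)

(a) *One has $\rho=\zeta\circ\alpha$. For $b\in RB(G,H)$, $c\in RB(H,K)$, $u\in R\mathscr S_{G\times H}$ and $v\in R\mathscr S_{H\times K}$,*
$$\alpha(b\cdot_Hc)=\alpha(b)*^\kappa_H\alpha(c),\qquad \zeta(u*^\kappa_Hv)=\zeta(u)\star_H\zeta(v),\qquad \rho(b\cdot_Hc)=\rho(b)\star_H\rho(c).$$

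(b) *The function $\kappa$ is a $2$-cocycle with values in $R^\times$, and the products $*^\kappa$ and $\star$ are associative. If $|G|\in R^\times$, then $A:=(R\mathscr S_{G\times G},*^\kappa_G)$ is an algebra with identity $|G|\cdot\Delta(G)$, and $\zeta$ is an algebra isomorphism from $A$ to $\tilde A:=(R\mathscr S_{G\times G},\star_G)$.*

(c) *Let $|G|,|H|\in R^\times$. Then $e_G\in A$ and $\tilde e_G\in\tilde A$ are idempotents, and each of $\alpha$ and $\rho$ maps $RB(G,H)$ bijectively onto*
$$(R\mathscr S_{G\times H})^{G\times H}=e_G*^\kappa_GR\mathscr S_{G\times H}*^\kappa_He_H=\tilde e_G\star_GR\mathscr S_{G\times H}\star_H\tilde e_H .$$
*In particular, $RB(G,G)\cong e_GAe_G\cong\tilde e_G\tilde A\tilde e_G$ as $R$-algebras.*

(d) *If $(L,M)\notin\mathscr Y_N$, then $a^{L,M}_N=0$. If $(L,M)\in\mathscr Y_N$, then*
$$a^{L,M}_N=\sum_{\substack{(L',M')\in\mathscr Y_N\\ (L',M')\le(L,M)}}\mu^{\mathscr Y_N}_{(L',M'),(L,M)}\cdot\kappa(L',M').$$

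**Proof** (a) The coefficient of $L$ in $\zeta(\alpha([X]))$ counts the points of $X$ whose stabilizer contains $L$. So $\rho=\zeta\circ\alpha$.

Let $X$ be a $(G,H)$-biset and $Y$ an $(H,K)$-biset, and let $x\in X$ and $y\in Y$ have stabilizers $L_x$ and $M_y$. The stabilizer of $(x,y)$ in $G\times H\times K$ is $F(L_x,M_y)$. Hence the $H$-orbit of $(x,y)$ has $|H|/d(L_x,M_y)$ elements, and its stabilizer in $G\times K$ is $L_x*M_y$. Each orbit therefore contributes exactly one copy of its stabilizer to
$$\alpha([X])*^\kappa_H\alpha([Y])=\sum_{(x,y)\in X\times Y}\frac{d(L_x,M_y)}{|H|}\cdot(L_x*M_y).$$
This is the first identity. Lemma 3.3 says that $\zeta(L)\star_H\zeta(M)$ and $\kappa(L,M)\,\zeta(L*M)$ have the same coefficient at every $N$, which is the second. The third follows by composition.

(b) Since $d(L,M)$ divides $|H|$, the values of $\kappa$ are units. Let $J$ be a fourth group, and let $L\le G\times H$, $M\le H\times K$ and $P\le K\times J$. Count the pairs $(h,k)\in M$ with $(1,h)\in L$ and $(k,1)\in P$, using 2.1(b). The elements $k$ that occur form $k_2(L*M)\cap k_1(P)$, and each has $d(L,M)$ partners $h$. The elements $h$ that occur form $k_2(L)\cap k_1(M*P)$, and each has $d(M,P)$ partners $k$. Thus
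$$d(L,M)\,d(L*M,P)=d(L,M*P)\,d(M,P).$$
Division by $|H||K|$ gives the cocycle identity, that is, the associativity of $*^\kappa$. The element $|G|\cdot\Delta(G)$ is an identity because $\Delta(G)$ is neutral for $*$ and $k_1(\Delta(G))=k_2(\Delta(G))=1$. By (a), the bijection $\zeta$ carries these properties over to $\star$.

(c) The element $e_G=\alpha([G])$ is idempotent by (a), and so is $\tilde e_G$. From $\Delta_g(G)*L*\Delta_h(H)={}^{(g,h^{-1})}L$ we obtain
$$e_G*^\kappa_GL*^\kappa_He_H=\frac1{|G||H|}\sum_{z\in G\times H}{}^zL .$$
This is the averaging operator, whose image is the module of fixed points. The conjugacy class sums of subgroups form a basis of that module, and $\alpha([(G\times H)/L])$ is the class sum of $L$ multiplied by the unit $[N_{G\times H}(L):L]$. This proves the assertions on $\alpha$. Applying the equivariant bijection $\zeta$ gives those on $\rho$.

(d) Suppose that some $T$ occurs in the sum (3). Then
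$$p_1(L)=p_1(T)=p_1(N),\qquad p_2(L)=p_2(T)=p_1(M),\qquad p_2(M)=p_3(T)=p_2(N),$$
and $N\le L*M$ by (1). So the sum is empty for $(L,M)\notin\mathscr Y_N$. For $(L,M)\in\mathscr Y_N$, Lemma 3.3 now states that $\kappa(L,M)$ is the sum of the $a^{L',M'}_N$ over all $(L',M')\le(L,M)$ in $\mathscr Y_N$. Apply 2.3. ∎

Part (b) of the following corollary is the left-free product rule [BD2, Proposition 4.4].

**3.5 Corollary** (a) *For a $(G,H)$-biset $X$, an $(H,K)$-biset $Y$ and $N\le G\times K$,*
$$|(X\times_HY)^N|=\frac1{|H|}\sum_{\substack{T\le G\times H\times K\\ p_{13}(T)=N}}\omega(T)\,|X^{p_{12}(T)}|\,|Y^{p_{23}(T)}| .$$

(b) *If $k_1(L)=1$ and $k_1(M)=1$, then $L\star_HM$ equals $|H|^{-1}(L*M)$ when $p_2(L)=p_1(M)$, and $0$ otherwise.*

**Proof** (a) Compare the coefficients of $N$ in the last identity of Theorem 3.4(a), with $R=\mathbb Q$.

(b) By Theorem 3.4(d) we may assume $p_2(L)=p_1(M)$. Then $F:=F(L,M)$ has images $L$, $M$ and $L*M$. Since $p_3$ is injective on $F$, no proper subgroup of $F$ has the same image as $F$ under $p_{23}$ or under $p_{13}$. So only $T=F$ contributes to $L\star_HM$, and (2) gives $\omega(F)=|k_2(F)|=1$. ∎

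**3.6 Remark** (a) We never have to solve the recursion (2). Its solution is $\omega(T)=\sum\mu_{T',T}\,|k_2(T')|$, summed over the same $T'$ as in (2), where $\mu$ is the Möbius function of the subgroup lattice. This is Knop's number $\omega_e$ for the surjection $e\colon T\to p_{13}(T)$, when the degree of a surjection is the order of its kernel, cf. [K, Section 4]. In the notation of [Bc, Section 5.2] it equals $|D|\,m_{T,D}$, where $D=\ker e$.

(b) The sum (3) can be empty even when $(L,M)\in\mathscr Y_N$, so it exhibits further zeros. An example is $G=H=K\ne1$ with $L=N=\Delta(G)$ and $M=G\times G$.

## 4 Cyclic groups

In this section $\mathscr D$ is a finite set of cyclic groups and $\varphi$ is Euler's function. We assume $|G|,\varphi(|G|)\in R^\times$ for all $G\in\mathscr D$. Conjugation is now trivial, so by Theorem 3.4 the marks give an algebra isomorphism
$$\rho\colon\ \bigoplus_{G,H\in\mathscr D}RB(G,H)\ \longrightarrow\ \tilde A^{\mathscr D}:=\bigoplus_{G,H\in\mathscr D}R\mathscr S_{G\times H}.$$
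The right-hand side is multiplied by $\star$. On both sides, a product of two components whose middle groups differ is $0$.

**4.1 Notation** Let $I$ be the disjoint union of the sets $\mathscr S_G$, $G\in\mathscr D$. Identify each $U\in I$ with $\mathbb Z/|U|$ by choosing a generator; the choices need not be compatible. For $U\le G$, $V\le H$, a common divisor $s$ of $|U|$ and $|V|$, and $t\in(\mathbb Z/s)^\times$, put
$$[U,s,t,V]:=\{(u,v)\in U\times V\mid u\equiv tv \pmod s\}.$$
By Goursat's lemma, the subgroups with projections $U$ and $V$ correspond to the isomorphisms from a quotient of $V$ to a quotient of $U$. Hence every subgroup of $G\times H$ is of the form $[U,s,t,V]$ in exactly one way.

Following [BD2, 8.2], let $\tilde L$ be the sum of all $L'\le L$ that have the same two projections as $L$. By unitriangularity, the elements $\tilde L$ form a basis of $\tilde A^{\mathscr D}$.

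The next proposition is a closed form of [BD2, Theorem 8.6].

**4.2 Proposition** *Let $L=[U,s,t,V]\le G\times H$ and $M=[V',s',t',W]\le H\times K$. If $V\ne V'$, then $\tilde L\star_H\tilde M=0$. If $V=V'$, then*
$$L*M=[U,\gcd(s,s'),tt',W]\qquad\text{and}\qquad \tilde L\star_H\tilde M=\frac{\varphi(|V|)}{|H|\,\varphi(\operatorname{lcm}(s,s'))}\cdot\widetilde{L*M}.$$

**Proof** The first assertion follows from Theorem 3.4(d). Let $V=V'$ and $m:=\operatorname{lcm}(s,s')$. A triple $(u,v,w)\in U\times V\times W$ lies in $F(L,M)$ if and only if
$$v\equiv t^{-1}u\pmod s\qquad\text{and}\qquad v\equiv t'w\pmod{s'}. \tag{4}$$
By the Chinese remainder theorem, (4) has a solution $v$ exactly when $u\equiv tt'w$ modulo $\gcd(s,s')$, and the solutions then form one residue class modulo $m$. This determines $L*M$.

By (1) and (3), the coefficient $c$ of $N$ in $|H|\cdot\tilde L\star_H\tilde M$ is the sum of $\omega(T)$ over all $T\le F(L,M)$ that satisfy $p_{13}(T)=N$ and project onto each of $U$, $V$, $W$. This sum is empty unless $N$ occurs in $\widetilde{L*M}$, so assume that it does. The conditions on $U$ and $W$ are then automatic.

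For a divisor $r$ of $|V|$, put
$$T_r:=\{(u,v,w)\in F(L,M)\mid (u,w)\in N,\ v\in rV\},\qquad c_r:=\sum_{\substack{T\le T_r\\ p_{13}(T)=N}}\omega(T).$$
A subgroup $T\le T_1$ lies in $T_r$ if and only if $r$ divides $[V:p_2(T)]$. Hence $c=\sum_r\mu(r)\,c_r$, where $\mu$ is the number-theoretic Möbius function.

If a prime $p$ divides $r$ and $s$, then (4) gives $p_1(T_r)\le pU<U=p_1(N)$, so $c_r=0$. If $p$ divides $r$ and $s'$, the same argument applies to $W$. If $r$ is prime to $m$, then every residue class modulo $m$ in $V$ contains exactly $|V|/(mr)$ elements of $rV$. In that case $p_{13}(T_r)=N$, and (2) gives $c_r=|k_2(T_r)|=|V|/(mr)$. Altogether
$$c=\frac{|V|}{m}\prod_{p\,\mid\,|V|,\ p\,\nmid\, m}\Bigl(1-\frac1p\Bigr)=\frac{\varphi(|V|)}{\varphi(m)}.\qquad ∎$$

Let $k$ run through the positive integers that divide the order of some group in $\mathscr D$, and let $C_k$ be cyclic of order $k$. We identify $\operatorname{Aut}(C_k)$ with $(\mathbb Z/k)^\times$. Let $n(k)$ be the number of $U\in I$ whose order is divisible by $k$; this is also the number of sections of groups in $\mathscr D$ that are isomorphic to $C_k$. We index the rows and columns of $n(k)\times n(k)$ matrices by these $U$, and write $E^k_{U,V}$ for the matrix units.

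**4.3 Theorem** (Boltje–Danz) *The elements*
$$f_L:=\frac{|H|\,\varphi(s)}{\varphi(|V|)}\cdot\tilde L,\qquad L=[U,s,t,V]\le G\times H,\quad G,H\in\mathscr D,$$
*form a basis of $\tilde A^{\mathscr D}$. With $\Phi(f_L):=\sum_{k\mid s}(t\bmod k)\,E^k_{U,V}$, one has $R$-algebra isomorphisms*
$$\bigoplus_{G,H\in\mathscr D}RB(G,H)\ \xrightarrow{\ \rho\ }\ \tilde A^{\mathscr D}\ \xrightarrow{\ \Phi\ }\ \prod_k\operatorname{Mat}_{n(k)}\bigl(R\operatorname{Aut}(C_k)\bigr).$$
*If $R$ is a field, these algebras are semisimple.*

**Proof** The numbers $\varphi(s)$ and $\varphi(|V|)$ divide $\varphi(|H|)$, so they are units and the $f_L$ form a basis. Let $L$ and $M$ be as in Proposition 4.2. That proposition and the identity
$$\varphi(s)\,\varphi(s')=\varphi(\gcd(s,s'))\,\varphi(\operatorname{lcm}(s,s'))$$
show that $f_L\star f_M=f_{L*M}$ if $V=V'$. Whenever $V$ and $V'$ are different elements of $I$, the product is $0$. Since $k$ divides both $s$ and $s'$ exactly when it divides $\gcd(s,s')$, the map $\Phi$ is multiplicative.

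The target of $\Phi$ has the basis $tE^s_{U,V}$, indexed by the same quadruples $(U,s,t,V)$ as the $f_L$. The element $\Phi(f_L)$ is $tE^s_{U,V}$ plus terms belonging to proper divisors of $s$. So $\Phi$ is unitriangular, and hence bijective.

Finally, each $|\operatorname{Aut}(C_k)|=\varphi(k)$ is a unit in $R$, so the last assertion follows from Maschke's theorem. ∎
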